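# A sum rule linking di-lepton edges at the LHC to radiative lepton decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the decays $\tilde\chi^0_2\to\ell\ell'\tilde\chi^0_1$ in the Minimal Supersymmetric Standard Model (MSSM), with arbitrary complex three-generation mixing in either the right or the left slepton sector. We show that in each of the channels $e\mu$, $e\tau$ and $\mu\tau$ the branching ratio of $\ell\to\ell'\gamma$ is a linear combination of the strengths of three di-lepton edges. The coefficients contain no flavour mixing angle or phase, and the relation holds to all orders in flavour and left–right mixing. For small left–right mixing we derive optimal bounds for unresolved edges, including slepton interference. A double edge confines the radiative rate to an explicit interval, and an observed radiative decay implies a minimal neutralino signal. If $\mu\to e\gamma$ vanishes through three-generation mixing, the $e\mu$ spectrum has three edges of fixed relative strength, with a size proportional to ${\rm BR}(\tau\to e\gamma)\,{\rm BR}(\tau\to\mu\gamma)$.

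## 1 Introduction

Searches for lepton flavour violation (LFV) have reached ${\rm BR}(\mu\to e\gamma)<1.5\times10^{-13}$, ${\rm BR}(\tau\to e\gamma)<3.3\times10^{-8}$ and ${\rm BR}(\tau\to\mu\gamma)<4.2\times10^{-8}$. The limit on $\mu$–$e$ conversion in gold is $7\times10^{-13}$ [1].

In supersymmetry, the slepton mixing that drives these processes also induces $\tilde\chi^0_2\to\tilde\ell\ell\to\ell\ell'\tilde\chi^0_1$. This decay was first studied for two generations [2,3,4], and general mixing was explored by parameter scans [5]. Bartl et al. [6] found double edges in the $e\tau$ and $\mu\tau$ mass spectra of the SPS1a′ scenario. Their scan showed a correlation between these channels and the radiative $\tau$ decays. The maximal $e\mu$ rate, however, hardly depended on ${\rm BR}(\mu\to e\gamma)$, because direct and $\tilde\tau$-mediated mixing can cancel in the loop.

Later analytic work on edges with mixing and finite widths [7,8], and on their connection with rare decays [9], treats two slepton states. Multiple edges have also been studied numerically in seesaw models [10]. A relation among the three radiative decays, valid in the absence of cancellations, was given in [11].

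In this paper we replace the numerical correlation of [6] by an identity, Eq. (11), for general three-generation mixing. It covers the $e\mu$ channel as well, where the correlation is lost only if the edges are added together. We then derive the bounds (18), (19) and (23). To our knowledge these results are new.

Three tools are borrowed. The first is that products of mixing matrix elements have numerators linear in the eigenvalue, as in the neutrino formula of Kimura, Takamura and Yokomakura [12]. The second is the construction of a unitarity triangle from its sides [13]. The third is the view of loop amplitudes as functions of the mass matrix [14].

We work at leading order: tree level for neutralino decays and one loop for radiative decays. Lepton masses are neglected in the kinematics.

## 2 The model

In the basis $(\tilde e_L,\tilde\mu_L,\tilde\tau_L,\tilde e_R,\tilde\mu_R,\tilde\tau_R)$, with diagonal lepton masses, we take

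$$
M^2=\begin{pmatrix}L&\Delta\\ \Delta&H\end{pmatrix},\qquad L={\rm diag}(L_\alpha),\qquad \Delta={\rm diag}(\Delta_\alpha). \tag{1}
$$

Here $H$ is an arbitrary hermitean $3\times3$ matrix. The entries $L_\alpha$, $\Delta_\alpha$ and the gaugino and higgsino mass parameters are real. This includes the scenario studied in [6]. Mixing in the left sector is treated in Section 3.

The interaction is

$$
\mathcal L=\sum_{\alpha,k}\sum_{a=L,R}\bar\ell_\alpha\,(c^L_{\alpha ka}P_L+c^R_{\alpha ka}P_R)\,\tilde\chi^0_k\,\tilde\ell_{a\alpha}+{\rm h.c.}, \tag{2}
$$

with real couplings and signed neutralino masses $m_{\chi_k}$. We write $\tilde\ell_{a\alpha}=\sum_iV_{a\alpha,i}\tilde\ell_i$ and $x_i=m^2_{\tilde\ell_i}$. The couplings of the mass eigenstates are $N^h_{\alpha ki}=\sum_ac^h_{\alpha ka}V_{a\alpha,i}$, with $h=L,R$.

Fix two different flavours $\alpha,\beta$, and let $\sigma$ be the third. Define

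$$
X=H_{\alpha\beta},\qquad Z=H_{\alpha\sigma}H_{\sigma\beta}-H_{\alpha\beta}H_{\sigma\sigma},\qquad t(w)=w-\frac{\Delta_\sigma^2}{w-L_\sigma}. \tag{3}
$$

The flavour changing elements of the propagator $G(w)=(w-M^2)^{-1}$ are then

$$
G_{a\alpha,b\beta}(w)=u_{a\alpha}(w)\,u_{b\beta}(w)\,\frac{(w-L_\sigma)\,[X\,t(w)+Z]}{P(w)}, \tag{4}
$$

where $u_{R\alpha}=w-L_\alpha$, $u_{L\alpha}=\Delta_\alpha$ and $P(w)=\prod_{i=1}^6(w-x_i)$.

To see this, note that the $RR$ block of $G$ is the inverse of $S=w-H-\Delta(w-L)^{-1}\Delta$, and that $\det S=P(w)/\prod_\rho(w-L_\rho)$. By Cramer's rule,

$$
(S^{-1})_{\alpha\beta}=\frac{S_{\alpha\sigma}S_{\sigma\beta}-S_{\alpha\beta}S_{\sigma\sigma}}{\det S}=\frac{X\,t(w)+Z}{\det S}.
$$

In the other blocks, replacing an index $R\alpha$ by $L\alpha$ multiplies a flavour changing element by $\Delta_\alpha/(w-L_\alpha)$. This gives (4).

Taking the residue at $w=x_i$, we obtain

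$$
N^h_{\alpha ki}N^{h'*}_{\beta k'i}=v^h_{\alpha k}(x_i)\,v^{h'}_{\beta k'}(x_i)\;r_i\,(Xt_i+Z). \tag{5}
$$

Here $v^h_{\alpha k}=\sum_ac^h_{\alpha ka}u_{a\alpha}$, $t_i=t(x_i)$ and $r_i=(x_i-L_\sigma)/P'(x_i)$ are all real. The rates will be expressed through the quadratic polynomial

$$
Q(t)=Q_2t^2+Q_1t+Q_0,\qquad (Q_2,Q_1,Q_0)=\big(|X|^2,\ 2\,{\rm Re}\,XZ^*,\ |Z|^2\big). \tag{6}
$$

For real $t$ it equals $|Xt+Z|^2$.

## 3 Lepton flavour violating decays of leptons and neutralinos

We begin with the radiative decay. From Eqs. (16) and (51) of [15],

$$
{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)=K\sum_h|A^h|^2,\qquad K=\frac{48\pi^3\alpha_{\rm em}}{G_F^2}\,{\rm BR}(\ell_\beta\to\ell_\alpha\nu\bar\nu), \tag{7}
$$

$$
A^h=\frac1{32\pi^2}\sum_{k,i}N^h_{\alpha ki}\Big[N^{h*}_{\beta ki}\,I_1(x_i,m_{\chi_k})+\frac{m_{\chi_k}}{m_\beta}N^{\bar h*}_{\beta ki}\,I_2(x_i,m_{\chi_k})\Big].
$$

Here $\bar h$ is the opposite chirality, and

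$$
I_1(x,m)=\int_0^1\frac{y^2(1-y)\,dy}{yx+(1-y)m^2},\qquad I_2(x,m)=\int_0^1\frac{2y(1-y)\,dy}{yx+(1-y)m^2}.
$$

Chargino loops conserve flavour in the model (1). Inserting (5) gives

$$
A^h=\Omega^h_1X+\Omega^h_0Z,\qquad \Omega^h_n=\sum_{i=1}^6r_i\,t_i^{\,n}\,\Phi^h(x_i), \tag{8}
$$

$$
\Phi^h=\frac1{32\pi^2}\sum_kv^h_{\alpha k}\Big[v^h_{\beta k}I_1+\frac{m_{\chi_k}}{m_\beta}v^{\bar h}_{\beta k}I_2\Big].
$$

The $\Omega_n^h$ are real. They are divided differences of smooth functions at the points $x_i$, so (8) extends to degenerate masses by continuity.

Next consider a slepton with $m_{\chi_1}^2<x_i<m_{\chi_2}^2$, separated from the others by much more than its width $\Gamma_i$. It contributes a triangle to the $\ell_\alpha\ell_\beta$ mass spectrum, with an edge at $m^2_{\ell\ell}=(m_{\chi_2}^2-x_i)(x_i-m_{\chi_1}^2)/x_i$. We call the charge-summed area of this triangle the *strength* of the edge:

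$$
B_i={\rm BR}(\tilde\chi_2^0\to\ell_\alpha\tilde\ell_i)\,{\rm BR}(\tilde\ell_i\to\ell_\beta\tilde\chi^0_1)+(\alpha\leftrightarrow\beta). \tag{9}
$$

The two partial widths are

$$
\frac{(m_{\chi_2}^2-x_i)^2}{16\pi|m_{\chi_2}|^3}\sum_h|N^h_{\alpha2i}|^2\qquad\text{and}\qquad\frac{(x_i-m_{\chi_1}^2)^2}{16\pi x_i^{3/2}}\sum_h|N^h_{\beta1i}|^2 .
$$

With (5) and $s_{\alpha k}=\sum_h[v^h_{\alpha k}(x_i)]^2$, we find

$$
B_i=C_i\,Q(t_i),\qquad C_i=\frac{(m_{\chi_2}^2-x_i)^2(x_i-m_{\chi_1}^2)^2\,r_i^2\,(s_{\alpha2}s_{\beta1}+s_{\beta2}s_{\alpha1})}{256\pi^2|m_{\chi_2}|^3\,x_i^{3/2}\,\Gamma_{\chi_2}\Gamma_i}. \tag{10}
$$

Thus all edges in one channel measure the same parabola.

Take any three such sleptons, labelled $1,2,3$, with $C_i\ne0$ and distinct $t_i$. Three different masses on the same side of $L_\sigma$ always give distinct $t_i$, since $t(w)$ is increasing there. From now on $\{i,j,k\}=\{1,2,3\}$. Our main result is the sum rule

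$$
\boxed{\;{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)=K\sum_{i=1}^3\frac{B_i}{C_i}\sum_h\frac{(\Omega^h_1-t_j\Omega^h_0)(\Omega^h_1-t_k\Omega^h_0)}{(t_i-t_j)(t_i-t_k)}\;} \tag{11}
$$

To prove it, use Lagrange interpolation:

$$
Q(t)=\sum_iQ(t_i)\,\frac{(t-t_j)(t-t_k)}{(t_i-t_j)(t_i-t_k)}. \tag{12}
$$

Because the $\Omega_n^h$ are real, $|A^h|^2=Q_2(\Omega_1^h)^2+Q_1\Omega_1^h\Omega_0^h+Q_0(\Omega_0^h)^2$. This is obtained from $Q(t)$ by the linear substitution $(t^2,t,1)\to((\Omega_1^h)^2,\Omega^h_1\Omega^h_0,(\Omega_0^h)^2)$. Applying this substitution to (12) and using (10) gives (11).

The coefficients in (11) involve only masses, total widths, $L_\alpha$, $\Delta_\alpha$ and the flavour conserving couplings. No expansion in $H_{\alpha\beta}$ or $\Delta_\alpha$ has been made. If more than three sleptons are accessible, (10) and (12) also predict every further edge from the first three.

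The same rule holds when the mixing is in the left sector, with $L$ and $R$ interchanged. The sneutrino mass matrix then differs from $H$ by a known real diagonal matrix. By Cramer's rule its flavour changing propagator is $[X(w+\delta)+Z]/\prod_i(w-m^2_{\tilde\nu_i})$, with a known real $\delta$. The chargino loops therefore only add real terms to $\Omega_n^h$.

For the remaining results we use the *three-state limit*. We keep the angles $\Delta_\alpha/(L_\alpha-x_i)$ to first order, absorb the diagonal mass shifts into $H$, and drop amplitudes of relative order $m_\alpha/m_\beta$. We also take the slepton widths to be flavour universal, as they are for a bino-like $\tilde\chi_1^0$.

Write $H=U\,{\rm diag}(x_i)\,U^\dagger$ and $z_i=U_{\alpha i}U^*_{\beta i}$. To this order $G_{R\alpha,R\beta}=\sum_iz_i/(w-x_i)$, and the mixed blocks carry an extra factor $\Delta/(w-L)$. Hence

$$
A=\sum_if_iz_i,\qquad B_i=\kappa_in_i,\qquad n_i=|z_i|^2,\qquad \sum_iz_i=0 . \tag{13}
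$$

Here $f_i=f(x_i)$ for a real loop function $f$, and $\kappa_i>0$ collects the flavour conserving factors in (9). When we vary the mixing we keep the $\kappa_i$ fixed, which amounts to quoting $\tilde\chi_2^0$ partial widths in fixed units. For flavour universal $\tilde\chi^0_2$ couplings, $2n_i$ is simply the $\ell_\alpha\ell_\beta$ fraction of the di-lepton events from slepton $i$.

Unitarity gives $2\,{\rm Re}\,z_iz_j^*=n_k-n_i-n_j$. Inserting this into $|A|^2$, the sum rule becomes

$$
{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)=K\sum_{i=1}^3n_i\,(f_i-f_j)(f_i-f_k). \tag{14}
$$

The edge with the intermediate value of $f$ enters with a negative sign. This is why a large total $e\mu$ rate can coexist with a small $\mu\to e\gamma$ rate. For flavour diagonal squarks, the coherent $\mu$–$e$ conversion amplitude [15] also has the form (13), so it obeys (14) with its own loop function.

To show that our bounds are optimal, we need to know which $z_i$ can occur. They are exactly those with

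$$
\sum_iz_i=0,\qquad \sum_i|z_i|\le1 . \tag{15}
$$

Necessity follows from unitarity and the Cauchy–Schwarz inequality. For sufficiency, let $z\neq0$ and put $U_{\alpha i}=\sqrt{\lambda_i|z_i|}\,e^{i\arg z_i}$ and $U_{\beta i}=\sqrt{|z_i|/\lambda_i}$. These two rows are orthogonal. The product of their squared norms is at most 1 when all $\lambda_i=1$. It grows without bound if one $\lambda_i$ with $z_i\ne0$ is increased, because at least two $z_i$ are non-zero. We can therefore make the product equal to 1, normalise both rows by a common rescaling of the $\lambda_i$, and complete them to a unitary matrix.

## 4 Consequences for di-lepton invariant mass spectra

We first show that finite widths preserve the linear structure. Suppose the sleptons decay only into a lepton or neutrino and a neutralino or chargino. Their absorptive self-energy is then flavour diagonal, so it only makes $L$, $\Delta$ and the diagonal of $H$ complex. Eq. (4) remains valid with complex $u$, $t$ and $P$.

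Every helicity amplitude for $\tilde\chi_2^0\to\ell_\alpha^-\ell_\beta^+\tilde\chi_1^0$ therefore has the form $a_1X+a_0Z$. Its CP conjugate is $a_1X^*+a_0Z^*$, up to a phase. The sum of their squares is

$$
2\big[\,|a_1|^2Q_2+{\rm Re}(a_1a_0^*)\,Q_1+|a_0|^2Q_0\,\big]. \tag{16}
$$

The charge-summed spectrum is thus a combination of three templates with coefficients $Q_n$, with all interference included. The $\tau$ decay and the detector resolution act linearly on these templates. Whenever they can be distinguished, a linear fit gives the $Q_n$ and hence the radiative rate.

Often the edges are not all resolved. In the three-state limit and the pole approximation, the distribution in the slepton virtuality $w$ is

$$
\frac{dB}{dw}=\frac{m\Gamma}{2\pi}\left[\Big|\sum_i\frac{\sqrt{\kappa_i}\,z_i}{w-x_i+im\Gamma}\Big|^2+(z\to z^*)\right].
$$

Here $m\Gamma$ is the common value for those sleptons that overlap. Contour integration gives the familiar interference factor [16]:

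$$
B=\sum_{l,l'=1}^3\sqrt{\kappa_l\kappa_{l'}}\;\eta_{ll'}\,{\rm Re}\,z_lz_{l'}^*,\qquad \eta_{ll'}=\Big[1+\frac{(x_l-x_{l'})^2}{4m^2\Gamma^2}\Big]^{-1}. \tag{17}
$$

**Double edge.** Let $\tilde\ell_1$ be isolated, and let $\tilde\ell_2$ and $\tilde\ell_3$ form one unresolved edge of strength $\kappa\,n_{23}$, with $\kappa_2=\kappa_3=\kappa$. This is the situation in [6]. With $\eta=\eta_{23}$, we find

$$
|F_{\rm I}-F_{\rm II}|\ \le\ \sqrt{{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)/K}\ \le\ F_{\rm I}+F_{\rm II}, \tag{18}
$$

$$
F_{\rm I}=\Big|f_1-\frac{f_2+f_3}2\Big|\sqrt{n_1},\qquad F_{\rm II}=\frac{|f_2-f_3|}{2}\sqrt{\frac{2n_{23}-(1+\eta)n_1}{1-\eta}} .
$$

To derive this, put $d=z_2-z_3$. Since $z_2+z_3=-z_1$, Eq. (17) gives $2n_{23}=(1+\eta)n_1+(1-\eta)|d|^2$. Moreover,

$$
A=\Big(f_1-\frac{f_2+f_3}{2}\Big)z_1+\frac{f_2-f_3}{2}\,d ,
$$

and (18) is the triangle inequality. Both limits are attained for real $d/z_1$. These two choices minimise $\sum|z_i|$ at fixed $n_1$ and $|d|$, so they satisfy (15) whenever any configuration does.

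Since $(x_3-x_2)^2/(1-\eta)=(x_3-x_2)^2+4m^2\Gamma^2$, an upper limit on the unresolved splitting suffices to bound $F_{\rm II}$. When $F_{\rm II}\ll F_{\rm I}$, the first edge alone predicts the radiative rate.

**Minimal signal.** Now suppose that only the total rate $B$ is measured. Put $\rho_{ij}=\sqrt{\kappa_i\kappa_j}\,\eta_{ij}$ and $W_k=\kappa_k+\rho_{ij}-\rho_{ik}-\rho_{jk}$. For distinct masses we have

$$
{\rm BR}(\tilde\chi_2^0\to\ell_\alpha\ell_\beta\tilde\chi_1^0)\ \ge\ \frac{W_1W_2+W_2W_3+W_3W_1}{\sum_kW_k(f_i-f_j)^2}\;\frac{{\rm BR}(\ell_\beta\to\ell_\alpha\gamma)}{K}. \tag{19}
$$

Indeed, unitarity turns (17) into $B=\sum_kW_kn_k$. Eliminating $z_3$ gives a quadratic form in $(z_1,z_2)$ with matrix

$$
\mathcal W=\begin{pmatrix}W_1+W_3&W_3\\W_3&W_2+W_3\end{pmatrix}.
$$

This matrix is positive definite, because $B$ is the integral of a line shape that vanishes only for $z=0$. With $\phi=(f_1-f_3,\,f_2-f_3)^T$, the Cauchy–Schwarz inequality gives $|A|^2\le(\phi^T\mathcal W^{-1}\phi)\,B$, which is (19).

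Equality holds for $z_i\propto W_j(f_i-f_k)+W_k(f_i-f_j)$. The bound is therefore optimal as long as this vector satisfies (15). It makes quantitative the expectation of [6] that a radiative signal implies a collider signal, and extends it to $e\mu$.

**Triple edge in the $e\mu$ spectrum.** Assume equal $L_\alpha$ and $\Delta_\alpha\propto m_\alpha$, and neglect loop terms with two lepton Yukawa couplings. The function $f$ is then the same in all channels, and the three radiative amplitudes are the off-diagonal elements of $D=f(H)$.

We take the $f_i$ to be distinct, which excludes the cancellation among diagrams considered in [4]. We label the states so that $f_2$ is the intermediate value. Applying Cramer's rule to $(w-D)^{-1}_{e\mu}$ and taking residues gives

$$
z_i^{e\mu}=\frac{D_{e\mu}(f_i-D_{\tau\tau})+D_{e\tau}D_{\tau\mu}}{(f_i-f_j)(f_i-f_k)}. \tag{20}
$$

Define $p=|f_2-f_1|$, $q=|f_3-f_2|$ and $d_\ell=|D_{\ell\tau}|=\sqrt{{\rm BR}(\tau\to\ell\gamma)/K_{\ell\tau}}$, where $K_{\ell\tau}$ is the constant (7) for $\tau\to\ell\gamma$. The element $D_{\tau\tau}$ is a weighted mean of the $f_i$. The first term in the numerator is thus at most $(p+q)|D_{e\mu}|$ in modulus, which bounds the corrections from a small non-zero $\mu\to e\gamma$ rate.

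For $D_{e\mu}=0$ we obtain

$$
(n_1,n_2,n_3)=\frac{{\rm BR}(\tau\to e\gamma)\,{\rm BR}(\tau\to\mu\gamma)}{K_{e\tau}K_{\mu\tau}\;p^2q^2(p+q)^2}\;\big(q^2,\ (p+q)^2,\ p^2\big). \tag{21}
$$

An $e\mu$ signal that escapes $\mu\to e\gamma$ in this way must therefore contain all three edges. Their ratios do not depend on the mixing, and $\sqrt{n_2}=\sqrt{n_1}+\sqrt{n_3}$. Both radiative $\tau$ decays must also occur.

Condition (15) requires $2d_ed_\mu\le pq$. Let $\bar d_e$ and $\bar d_\mu$ be the experimental upper limits on $d_e$ and $d_\mu$, and put

$$
\xi=\min\big(1,\ 2\bar d_e\bar d_\mu/pq\big). \tag{22}
$$

Then $B=\sum_kW_kn_k$ gives

$$
{\rm BR}(\tilde\chi^0_2\to e\mu\tilde\chi^0_1)\ \le\ \frac{\xi^2}{4}\,\frac{W_1q^2+W_2(p+q)^2+W_3p^2}{(p+q)^2}. \tag{23}
$$

This limit is attained in each of the following two cases.

(i) Let $\bar d_e^2,\bar d_\mu^2\ge pq/2$, and put $\lambda=p/(p+q)$. The matrix

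$$
U=\frac1{\sqrt2}\begin{pmatrix}\sqrt{1-\lambda}&1&\sqrt\lambda\\ \sqrt{1-\lambda}&-1&\sqrt\lambda\\ \sqrt{2\lambda}&0&-\sqrt{2(1-\lambda)}\end{pmatrix} \tag{24}
$$

gives $D_{e\mu}=0$ and $d_e^2=d_\mu^2=pq/2$.

(ii) Let $\epsilon=pq-\bar d_e^2-\bar d_\mu^2\ge0$. After a shift and possibly a change of sign, $D$ must have eigenvalues $-p,0,q$. Take $D$ real, with $D_{e\mu}=0$, $D_{\ell\tau}=\bar d_\ell$ and diagonal $(a,\,b,\,q-p-a-b)$. The trace is then correct. The second coefficient of the characteristic polynomial is correct on the ellipse

$$
a^2+ab+b^2-(q-p)(a+b)=\epsilon .
$$

It remains to arrange $\det D=0$. For $\epsilon=0$ take $a=b=0$. For $\epsilon>0$ the ellipse meets the line $a=0$ at one positive and one negative $b$. At these points $\det D=-\bar d_e^2\,b$ has opposite signs, so it vanishes somewhere on the ellipse. The eigenvectors of this $D$ give the required $U$.

For separated edges and flavour universal decays with equal phase space factors, $W_k=\kappa_k$ equals $2/3$ of the total slepton-mediated branching ratio. In case (i), the $e\mu$ share of these decays is

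$$
\tfrac16\big[1+\lambda^2+(1-\lambda)^2\big],
$$

which lies between $1/4$ and $1/3$. For $p=q$ the three edges have strengths $1:4:1$.

**Numerical size.** Case (i) is compatible with the present radiative limits. For a pure bino loop, $f=g'^2I_1(x,M_1)/16\pi^2$ and $|f'|\le g'^2/(96\pi^2x^2)$. Take $g'^2=0.128$ and slepton masses of 500, 550 and 600 GeV. Then $p+q<1.7\times10^{-10}\ {\rm GeV}^{-2}$ for any $M_1$. With $pq/2\le(p+q)^2/8$ and $K_{\ell\tau}\simeq1.4\times10^{10}\ {\rm GeV}^4$, the mixing (24) gives ${\rm BR}(\tau\to\ell\gamma)<6\times10^{-11}$.

Conversion must be checked separately when the dipole cancels [17]. For heavy squarks its amplitude is $\sum_iz_ih_i$, where $h_i=h(x_i)$ and [15]

$$
h(x)=\frac{g'^2}{48\pi^2}\int_0^1\frac{y^3\,dy}{yx+(1-y)M_1^2}.
$$

Both $f$ and $h$ are positive superpositions of functions $1/(x+s)$ with $s\ge0$. Hence $p/q$ and $(h_1-h_2)/(h_2-h_3)$ each equal $(x_2-x_1)/(x_3-x_2)$ times a factor between 1 and $x_3/x_1$. With $\lambda'=(h_1-h_2)/(h_1-h_3)$, it follows that $|\lambda-\lambda'|\le\frac14\ln(x_3/x_1)$. Using $|h'|\le g'^2/(144\pi^2x^2)$, we get

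$$
\Big|\sum_iz_ih_i\Big|=\tfrac12(h_1-h_3)\,|\lambda-\lambda'|<5.1\times10^{-12}\ {\rm GeV}^{-2}.
$$

For gold we take $Z_{\rm eff}=33.5$, a form factor of 0.16 and a capture width of $8.6\times10^{-18}$ GeV. Eq. (58) of [15] then gives a conversion ratio below $10^{-14}$.

Finally, we compare with the published benchmark of [6], where the three-state limit holds only to about 10%. We use their slepton branching ratios as estimates of $|U_{\alpha i}|^2$.

- The leading term of (18) predicts ${\rm BR}(\tau\to e\gamma)/{\rm BR}(\tau\to\mu\gamma)\simeq0.034/0.017=2.0$. Their value is 1.9.
- In the $e\mu$ channel one finds $\sqrt{n_i}=(0.024,\,0.477,\,0.456)$, so $\sqrt{n_1/n_3}=0.053$. Their $\mu\to e\gamma$ amplitude nearly cancels, so (21) predicts $q/p$ for this ratio. Their masses give 0.064 for a linear $f$ and 0.045 for $f\propto1/x$.

The first $e\mu$ edge is thus suppressed at their point by the near degeneracy of $\tilde\ell_2$ and $\tilde\ell_3$. For evenly spaced masses, (21) makes $n_1$ comparable to $n_3$.

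## 5 Summary

We have shown that, for arbitrary three-generation mixing in one chiral slepton sector, all di-lepton edges in a given flavour channel are determined by one quadratic polynomial. The same polynomial fixes the radiative decay. The resulting sum rule (11) is exact in the flavour and left–right mixing. It tests whether a di-lepton signal and a radiative decay have a common origin, without a fit of mixing angles or phases.

For small left–right mixing, a double edge confines the radiative rate to the optimal interval (18), and a radiative signal implies the minimal collider rate (19). If $\mu\to e\gamma$ cancels through three-generation mixing, the $e\mu$ spectrum must have the triple-edge form (21), with the upper limit (23).

The results require the flavour conserving parameters as input. They do not cover simultaneous flavour violation in both chiral sectors or in the trilinear couplings. We have not evaluated $\mu\to3e$ or the direct search limits for the numerical example. Establishing the experimental precision on the edge strengths would require a detector simulation, which we have not performed.
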